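\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title[Freiman isomorphisms and pair correlations]{Additive structure does not determine the metric Poissonian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of integers $(a_n)$ is metric Poissonian if the pair correlations of $(\alpha a_n)$ modulo one are Poissonian for almost all $\alpha$. It has been an open problem whether this property has a purely additive characterization. We show that it has none, in the sense that it is not invariant under Freiman isomorphisms of any finite order. For every $h$ we construct two explicit increasing sequences which are Freiman isomorphic of order $h$, such that the first is metric Poissonian while the pair correlations of the second are unbounded for almost all $\alpha$. The tails of the two sequences are Freiman isomorphic of arbitrarily large order. The main tool is a large deviation estimate for the pair correlations of a random linear form in many variables.
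\end{abstract}

\maketitle

\section{Introduction}

Write $\|y\|$ for the distance from $y$ to $\Z$. Given a sequence $a=(a_n)_{n\ge1}$ of distinct integers, a real number $\alpha$ and $s>0$, the \emph{pair correlation function} is
$$
R_2(s,\alpha a,N)=\frac1N\,\#\Big\{1\le n\ne n'\le N:\ \|\alpha a_n-\alpha a_{n'}\|\le \frac sN\Big\}.
$$
The pair correlations are called \emph{Poissonian} if $R_2(s,\alpha a,N)\to2s$ for every $s>0$, which is how independent uniform points on the circle behave. If this happens for almost all $\alpha$, then $a$ is called \emph{metric Poissonian}. Early examples were the sequences $(n^d)$ with $d\ge2$, treated by Rudnick and Sarnak~\cite{RS}, and lacunary sequences, treated by Rudnick and Zaharescu~\cite{RZ}.

The general results on this property are phrased in terms of additive combinatorics. Let $A_N=\{a_1,\dots,a_N\}$, and let the \emph{additive energy} $E(A_N)$ be the number of solutions of $x+y=z+w$ in $A_N$. Aistleitner, Larcher and Lewko~\cite{ALL} proved that $a$ is metric Poissonian whenever $E(A_N)\ll N^{3-\ve}$. Bloom and Walker~\cite{BW} weakened the hypothesis to $E(A_N)\ll N^3(\log N)^{-C}$ for a large constant $C$. In the appendix to~\cite{ALL}, Bourgain showed that $E(A_N)=o(N^3)$ is necessary but not sufficient. Further sequences which are not metric Poissonian were found by Lachmann and Technau~\cite{LT} and by Walker~\cite{W}. Walker's example is the sequence of primes, whose energy has order $N^3/\log N$.

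Bloom, Chow, Gafni and Walker~\cite{BCGW} asked whether the property is governed by a Khintchine-type criterion for the energy. Aistleitner, Lachmann and Technau~\cite{ALT} showed that it is not, by constructing a metric Poissonian sequence with $E(A_N)\gg N^3(\log N)^{-3/4-\ve}$, which exceeds the energy of the primes. Their sequence and the primes have very different additive structures. So one could still hope for a criterion which uses finer additive information, such as higher energies, the sizes of sumsets, or the arithmetic progressions that the sequence contains. Whether the metric Poissonian property admits a purely additive characterization is recorded as an open problem by Tan, Zhang and Zhou~\cite{TZZ}.

The standard way to make ``purely additive'' precise is by Freiman isomorphisms (see~\cite[Chapter~5]{TV}). We say that two sequences $a$ and $b$ are \emph{Freiman isomorphic of order $h$} if, for all choices of indices,
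$$
a_{n_1}+\dots+a_{n_h}=a_{n_1'}+\dots+a_{n_h'}
\iff
b_{n_1}+\dots+b_{n_h}=b_{n_1'}+\dots+b_{n_h'}.
$$
Each of the quantities just mentioned is preserved by isomorphisms of some fixed order. Our main result shows that no quantities of this kind can characterize the metric Poissonian property.

\begin{theorem}\label{th}
Let $h\ge2$. There are strictly increasing sequences of positive integers $a=(a_n)$ and $b=(b_n)$ with the following properties.
\begin{enumerate}[(i)]
\item The sequences are Freiman isomorphic of order $h$. For all large $M$, the tails $(a_n)_{n\ge M}$ and $(b_n)_{n\ge M}$ are Freiman isomorphic of order $\lfloor(\log\log M)^{1/40}\rfloor$.
\item We have $a_n/b_n\to1$, and for every $q$ we have $a_n\equiv b_n\pmod q$ for all large $n$.
\item The sequence $a$ is metric Poissonian.
\item For almost all $\alpha$ and every $s>0$ there are infinitely many $N$ with
$$
R_2(s,\alpha b,N)\ge\tfrac14(\log N)^{1/6}.
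$$
\end{enumerate}
\end{theorem}

The closest earlier result is that of~\cite{ALT}, which rules out a threshold for the size of the energy. In Theorem~\ref{th} the two energies are equal for every $N$, and so are all other additive statistics of order at most $h$.

Part (i) cannot be strengthened to an isomorphism of the whole sequences of all orders at once. Such an isomorphism forces
$$
(a_2-a_1)(b_n-b_1)=(b_2-b_1)(a_n-a_1)
$$
for all $n$. Then $b$ is an affine image of $a$, and one sequence is metric Poissonian exactly when the other is.

Both of our sequences consist of blocks which are generalized arithmetic progressions of slowly growing rank $d$. In $b$ a block is packed about as tightly as the isomorphism allows. As a result, good rational approximations produce too many close pairs. This is the mechanism behind Bourgain's example in~\cite{ALL}. In $a$ the generators of a block are far apart, and the dilated block behaves like the set of values of a random linear form in $d$ variables. The energy of a block of size $N$ is at least $(2/3)^dN^3$, which for our choice of $d$ is $N^3(\log N)^{-o(1)}$. This is far too large for the usual variance argument. We use moments of growing order instead, and show that the probability of a deviation decays faster than any exponential in $d$. The expansion of these moments over rational subspaces is modelled on Rogers' work on random lattices of large dimension~\cite{R}. Correlations of linear forms in a fixed number of variables were studied by Marklof~\cite{M}.

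Our construction leaves two quantitative questions open.

\medskip
\textbf{Problem 1:} How fast can the order of the isomorphism between the tails grow?

\medskip
\textbf{Problem 2:} Our sequences have size $\exp((\log n)^{2+o(1)})$. Is there a pair as in Theorem~\ref{th} of polynomial growth?

\section{Applications}

We spell out which criteria are excluded by Theorem~\ref{th}. By (i), an equation
$$
c_1a_{n_1}+\dots+c_ka_{n_k}=0,\qquad c_i\in\Z,\quad \sum c_i=0,\quad\sum|c_i|\le2h,
$$
is solved by exactly the same indices as the corresponding equation for $b$. The same is then true of every system of such equations, however many equations and unknowns it has.

Already for $h=2$ it follows that $A_N$ and $B_N=\{b_1,\dots,b_N\}$ have the same additive energy, and that their sumsets and difference sets have the same sizes. They contain equally many arithmetic progressions of each length and equally many additive cubes of each dimension. Corresponding differences have the same number of representations, so all moments and all level sets of the representation functions match. For larger $h$ the same holds for sums of up to $h$ terms. All of these statements remain true when $\{1,\dots,N\}$ is replaced by any finite set of indices. Hence no condition on such data, for the sequence or for its subsets, is equivalent to the metric Poissonian property.

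By (ii), it does not help to take into account also the asymptotic growth of the sequence and its limiting distribution in residue classes.

\section{Preliminary results}

Our first lemma is a standard device from the theory of lacunary series. It replaces widely separated multiples of $\alpha$ by independent random variables.

\begin{lemma}\label{coupling}
Let $g_1=1$ and $g_{r+1}=q_rg_r$, where the $q_r\ge2$ are integers. Let $\alpha$ be uniform on $[0,1)$. On an extension of the probability space there are independent random variables $\theta_r$, uniform on $[0,1)$, such that $\|g_r\alpha-\theta_r\|\le1/q_r$ for all $r$.
\end{lemma}

\begin{proof}
Let $c_r=\lfloor q_r\{g_r\alpha\}\rfloor$, where $\{\cdot\}$ is the fractional part. These are the digits of $\alpha$ in the mixed base $(q_r)$. They are independent, and $c_r$ is uniform on $\{0,\dots,q_r-1\}$. Take $\theta_r=(c_r+U_r)/q_r$, where the $U_r$ are uniform on $[0,1)$ and independent of each other and of $\alpha$.
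\end{proof}

Next we need two elementary estimates for lattice sums.

\begin{lemma}\label{lattice}
Let $\Lambda$ be a subgroup of index $q$ in $\Z^\rho$ which contains $\rho$ linearly independent vectors of $[-L,L]^\rho$. Let $G:\R^\rho\to[0,1]$ be supported in $[-1,1]^\rho$ and have Lipschitz constant $K$ for the maximum norm. Put $S=L^{-\rho}\sum_{z\in\Lambda}G(z/L)$. Then
$$
S\le\frac{(\rho+2)^\rho}{q}\qquad\text{and}\qquad S\le\frac1q\int_{\R^\rho}G+\frac{(\rho+2)^\rho K}{L}.
$$
\end{lemma}

\begin{proof}
The centred parallelepiped spanned by the independent vectors lies in $[-\rho L/2,\rho L/2]^\rho$, and it contains a fundamental domain for $\Lambda$, of volume $q$. Comparing volumes gives
\begin{equation}\label{count}
\#\big(\Lambda\cap[-L,L]^\rho\big)\le(\rho+2)^\rho L^\rho/q,
\end{equation}
which proves the first bound. Since $q\Z^\rho\subset\Lambda$, there is also a fundamental domain $F\subset[0,q]^\rho$. For every $z$ we have
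$$
G(z/L)\le\frac1q\int_FG\big((z+y)/L\big)\,dy+\frac{Kq}{L}.
$$
Summing over $z\in\Lambda\cap[-L,L]^\rho$ and using~\eqref{count} gives the second bound.
\end{proof}

From now on $\tau(t)=\max(0,1-|t|)$. The last lemma is a Littlewood--Offord type bound. Its proof is the well-known Fourier argument that appears, for example, in Ball's paper~\cite{B}.

\begin{lemma}\label{density}
Let $X_1,\dots,X_u$ be independent with density $\tau$, and let $|\lambda_i|\ge1/q$ for all $i$. Then the density of $\lambda_1X_1+\dots+\lambda_uX_u$ is $O(q/\sqrt u)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We have $\widehat\tau(y)=(\sin\pi y/\pi y)^2$. By Fourier inversion and H\"older's inequality the density is at most
$$
\int_\R\prod_{i=1}^u\widehat\tau(\lambda_iy)\,dy\le\prod_{i=1}^u\Big(\int_\R\widehat\tau(\lambda_iy)^u\,dy\Big)^{1/u}\le q\int_\R\widehat\tau(y)^u\,dy.
$$
The last integral is $O(u^{-1/2})$, since $\widehat\tau(y)\le e^{-y^2}$ for $|y|\le1$ and $\widehat\tau(y)\le(\pi y)^{-2}$ for $|y|\ge1$.
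\end{proof}

We will also use the following consequence of the orthogonality of characters. Let $\theta$ be uniform on $[0,1)^d$, and suppose that $v\in\Z^d$ is not in the linear span of $v_1,\dots,v_k\in\Z^d$. Then, modulo one, $v\cdot\theta$ is uniform and independent of $(v_1\cdot\theta,\dots,v_k\cdot\theta)$.

\section{The moment estimate}

The following lemma is the heart of the proof.

\begin{lemma}\label{main}
Let $s,\eta>0$, let $d$ be sufficiently large in terms of $s$ and $\eta$, let $L\ge2^d$ be an integer, and put $N=L^d$. Let $\Gamma\subset\{0,\dots,L-1\}^d$, let $\theta$ be uniform on $[0,1)^d$, and set
$$
Y=\#\big\{(x,y)\in\Gamma^2:\ x\ne y,\ \|(x-y)\cdot\theta\|\le s/N\big\}.
$$
Then $\E Y=2s|\Gamma|(|\Gamma|-1)/N$ and
$$
\mathbb P\big(|Y-\E Y|>\eta N\big)\le d^{-d/13}.
$$
\end{lemma}

\begin{proof}
For $v\in\Z^d\setminus\{0\}$ let $r(v)$ be the number of pairs $(x,y)\in\Gamma^2$ with $x-y=v$, and let $\mathbf 1_v$ be the indicator of the event $\|v\cdot\theta\|\le s/N$. This event has probability $p=2s/N$, which gives the formula for $\E Y$. Since $\Gamma$ lies in a box,
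\begin{equation}\label{rep}
r(v)\le N\prod_{\nu=1}^d\tau\big(v^{(\nu)}/L\big),
\end{equation}
where $v^{(1)},\dots,v^{(d)}$ are the coordinates of $v$. Let $m=2\lfloor d^{1/4}\rfloor$. Then
\begin{equation}\label{expand}
\E(Y-\E Y)^m=\sum_{v_1,\dots,v_m\ne0}r(v_1)\cdots r(v_m)\ \E\prod_{i=1}^m(\mathbf 1_{v_i}-p).
\end{equation}

If some $v_i$ is not in the span of the others, the expectation on the right vanishes. Otherwise, let $\rho$ be the rank of $v_1,\dots,v_m$. We keep $\rho$ factors belonging to linearly independent vectors and bound the remaining factors by $1$. This shows that the expectation has absolute value at most $(2p)^\rho=(4s/N)^\rho$.

To a tuple which makes a nonzero contribution to~\eqref{expand} we attach the $\rho$-dimensional subspace
$$
V=\{(v_1\cdot y,\dots,v_m\cdot y):\ y\in\R^d\}\subset\R^m.
$$
It has the following three properties.
\begin{enumerate}[(a)]
\item $V$ is spanned by integer points of $[-L,L]^m$. Indeed, it is spanned by the $d$ vectors $(v_1^{(\nu)},\dots,v_m^{(\nu)})$.
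\item No coordinate vanishes identically on $V$, because each $v_i$ is nonzero.
\item $V$ contains no standard basis vector, because each $v_i$ is in the span of the others.
\end{enumerate}
Call a subspace \emph{admissible} if it satisfies (a)--(c), and put
$$
S(V)=L^{-\dim V}\sum_{z\in V\cap\Z^m}\ \prod_{i=1}^m\tau(z_i/L).
$$
A tuple is determined by the $d$ vectors in (a), and each of them lies in $V\cap\Z^m$. Hence~\eqref{rep} and~\eqref{expand} give
\begin{equation}\label{subspaces}
\E(Y-\E Y)^m\le N^m\max(1,4s)^m\sum_{V\text{ admissible}}S(V)^d.
\end{equation}

We now parametrize the admissible subspaces. Let $V$ be one, of dimension $\rho$. Take an $m\times\rho$ matrix whose columns are a basis of $V$, and choose a set $I$ of $\rho$ rows whose determinant has the largest absolute value. By Cramer's rule, $V$ is given by equations
$$
z_l=\ell_l(z):=\sum_{i\in I}\lambda_{li}z_i\qquad(l\notin I)
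$$
with rational coefficients satisfying $|\lambda_{li}|\le1$. The projection of $V\cap\Z^m$ to the coordinates in $I$ is the lattice
$$
\Lambda=\{z\in\Z^I:\ \ell_l(z)\in\Z\text{ for all }l\notin I\}.
$$
Let $q$ be its index in $\Z^I$. Since $q\Z^I\subset\Lambda$, every $\lambda_{li}$ is an integer multiple of $1/q$. In particular, at most $2^m(3q)^{m^2}$ admissible subspaces lead to a given value of $q$.

By (a) we may apply Lemma~\ref{lattice} to $\Lambda$ and the function
$$
G(z)=\prod_{i\in I}\tau(z_i)\prod_{l\notin I}\tau(\ell_l(z)),
$$
whose Lipschitz constant is at most $m^2$. With $B=(m+2)^m$ we obtain
\begin{equation}\label{two}
S(V)\le\frac Bq\qquad\text{and}\qquad S(V)\le\frac1q\int G+\frac{m^2B}{L}.
\end{equation}

We claim that
\begin{equation}\label{claim}
\frac1q\int G\ll m^{-1/3}
\end{equation}
with an absolute implied constant. Let $c=m-\rho$ be the number of forms $\ell_l$; by (c) it is positive. Let $u$ be the largest number of nonzero coefficients in one of these forms. By (b) none of the forms is zero, and by (c) every variable $z_i$ with $i\in I$ occurs in at least one of them. Hence $\rho\le uc$, and so
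\begin{equation}\label{uc}
m\le2uc.
\end{equation}
Let $X=(X_i)_{i\in I}$ have independent coordinates with density $\tau$. Then
$$
\int G=\E\prod_{l\notin I}\tau(\ell_l(X)).
$$
We estimate this in two ways. First, we keep only a factor whose form has $u$ nonzero coefficients. These coefficients have absolute value at least $1/q$, so Lemma~\ref{density} gives $\int G\ll qu^{-1/2}$. Second, by the same lemma every $\ell_l(X)$ has density $O(q)$, so H\"older's inequality gives
$$
\int G\le\prod_{l\notin I}\big(\E\,\tau(\ell_l(X))^c\big)^{1/c}\ll q\int_\R\tau(t)^c\,dt\ll\frac qc.
$$
The geometric mean of the two bounds, with weights $2/3$ and $1/3$, is $q(uc)^{-1/3}$. By~\eqref{uc} this proves~\eqref{claim}.

Since $L\ge2^d$, we have $m^2B/L\le m^{-1/3}$ for large $d$. So~\eqref{two} and~\eqref{claim} give $S(V)\le Cm^{-1/3}$ with an absolute constant $C$. We use the bound $B/q$ for $m^2+2$ of the factors of $S(V)^d$, and the bound $Cm^{-1/3}$ for the others. This yields
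\begin{align*}
\sum_{V\text{ admissible}}S(V)^d
&\le\big(Cm^{-1/3}\big)^{d-m^2-2}\sum_{q\ge1}2^m(3q)^{m^2}\Big(\frac Bq\Big)^{m^2+2}\\
&\le m^{-d/3}\exp\big(O(d+m^3\log m)\big)=d^{-d/12}e^{O(d)}.
\end{align*}
As $m$ is even, Markov's inequality and~\eqref{subspaces} give
$$
\mathbb P\big(|Y-\E Y|>\eta N\big)\le\Big(\frac{\max(1,4s)}{\eta}\Big)^md^{-d/12}e^{O(d)},
$$
which is at most $d^{-d/13}$ for large $d$.
\end{proof}

\section{Proof of Theorem~\ref{th}, parts (i)--(iii)}\label{sec:proof}

\subsection*{The construction}
For $j\ge j_0$ let
$$
d_j=\Big\lfloor\frac{20\log j}{\log\log j}\Big\rfloor,\quad h_j=\big\lfloor(\log j)^{1/40}\big\rfloor,\quad L_j=\big\lfloor2^{j/d_j}\big\rfloor,\quad N_j=L_j^{d_j}.
$$
Then $N_j\le2^j$, $N_j\sim2^j$ and $d_j\log d_j\sim20\log j$. We take $j_0$ so large that for all $j\ge j_0$ we have $h_j\ge h$, $1\le d_j<j$, $j!\ge8^j$ and
\begin{equation}\label{param}
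L_j\ge2^{d_j},\qquad d_j^{-d_j/13}\le j^{-3/2}.
\end{equation}
The definitions also give
\begin{equation}\label{range}
(h_jL_j)^{d_j}\le j^{1/2}N_j<j!.
\end{equation}

Define \emph{generators} $g_{j,i}$, for $j\ge j_0$ and $1\le i\le d_j+1$, by
$$
g_{j_0,1}=1,\qquad g_{j,i+1}=j!\,g_{j,i}\quad(1\le i\le d_j),\qquad g_{j+1,1}=j!\,g_{j,d_j+1}.
$$
Write $T_j=g_{j,d_j+1}$. For $x\in\Z^{d_j}$ put
$$
w_j(x)=\sum_{i=1}^{d_j}x_i(h_jL_j)^{i-1}.
$$
The $j$-th \emph{blocks} of $a$ and $b$ consist of the $N_j$ numbers
$$
a(j,x)=T_j+\sum_{i=1}^{d_j}x_ig_{j,i}\qquad\text{and}\qquad b(j,x)=T_j+g_{j,1}w_j(x),
$$
respectively, where $x$ runs through $\{0,\dots,L_j-1\}^{d_j}$. We list the pairs $(j,x)$ in the lexicographic order of $(j,x_{d_j},\dots,x_1)$, and let $a_n$ and $b_n$ be the values at the $n$-th pair.

Both sequences increase within a block, since the bases $j!$ and $h_jL_j$ are at least $L_j$. Both $j$-th blocks lie in the interval $[T_j,(1+j2^j/j!)T_j]$, and $T_{j+1}\ge j!\,T_j$. Hence $a$ and $b$ are strictly increasing and $a_n/b_n\to1$. For $j>j_0$, all terms of the $j$-th blocks are divisible by $(j-1)!$. This proves (ii).

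\subsection*{The isomorphism}
Consider indices $n_1,\dots,n_k,n_1',\dots,n_k'$ which all lie in blocks with $h_j\ge k$. Collecting terms block by block, we can write
\begin{align*}
\sum_{r=1}^k(a_{n_r}-a_{n_r'})&=\sum_j\Big(c_jT_j+\sum_{i=1}^{d_j}v_{j,i}\,g_{j,i}\Big),\\
\sum_{r=1}^k(b_{n_r}-b_{n_r'})&=\sum_j\Big(c_jT_j+w_j(v_j)\,g_{j,1}\Big).
\end{align*}
The integers $c_j$ and the vectors $v_j=(v_{j,i})_i$ are the same in both lines. They satisfy $|c_j|\le h_j$ and $|v_{j,i}|\le h_j(L_j-1)<h_jL_j$. So by~\eqref{range}, in both lines the coefficient of a generator $g_{j,i}$ has absolute value less than $j!$.

Such a combination of generators vanishes only if all of its coefficients vanish. To see this, take the smallest generator with a nonzero coefficient and reduce modulo the next generator. In the same way, $w_j(v_j)=0$ only if $v_j=0$. Therefore each of the two sums vanishes if and only if all $c_j$ and all $v_j$ vanish.

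Taking $k=h$ gives the first assertion of (i). If an index $n\ge M$ lies in the $j$-th block, then $M\le2^{j+1}$, and so $j\ge\log M$ when $M$ is large. This gives the second assertion of (i).

\subsection*{The pair correlations of $a$}
Let $\alpha$ be uniform on $[0,1)$. By Lemma~\ref{coupling} there are independent uniform variables $\theta_{j,i}$ with
\begin{equation}\label{couple}
\|g_{j,i}\alpha-\theta_{j,i}\|\le1/j!.
\end{equation}
If $(j,x)$ is the $n$-th pair, put $\xi_n=\theta_{j,d_j+1}+\sum_{i\le d_j}x_i\theta_{j,i}$. Then
\begin{equation}\label{approx}
\|\alpha a_n-\xi_n\|\le(1+d_jL_j)/j!\le4^j/j!.
\end{equation}

We begin with pairs inside one block. Let $Y_j(M,\delta)$ be the number of ordered pairs of distinct indices $n,n'$, among the first $M$ indices of the $j$-th block, for which $\|\xi_n-\xi_{n'}\|\le\delta$. By Lemma~\ref{main}, \eqref{param} and the Borel--Cantelli lemma, almost surely
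$$
\frac1{N_j}Y_j\big(\lfloor tN_j\rfloor,\sigma/N_j\big)\to2\sigma t^2
$$
for all rational $t\in[0,1]$ and $\sigma>0$. The left-hand side is nonnegative and nondecreasing in $t$ and in $\sigma$, and the limit is continuous. So the convergence is uniform for $t\in[0,1]$ and bounded $\sigma\ge0$. Thus, almost surely, for every $\sigma>0$ we have
\begin{equation}\label{inside}
\sup_{M\le N_j,\ \delta\le\sigma/N_j}\big|Y_j(M,\delta)-2\delta M(M-1)\big|=o(N_j).
\end{equation}

Now let $N$ be large, and suppose that the index $N$ lies in the $j$-th block. Then $2^{j-1}\le N\le2^{j+1}$. Let $N'$ be the total length of the blocks with number less than $j/2$, so that $N'\ll\sqrt N$. For fixed $\sigma>0$ put
$$
P_N(\sigma)=\#\big\{N'<n\ne n'\le N:\ \|\xi_n-\xi_{n'}\|\le\sigma/N\big\}.
$$
Its expectation is asymptotic to $2\sigma N$. We split $P_N(\sigma)$ according to whether $n$ and $n'$ lie in the same block.

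For $i\le j$ we have $\sigma/N\le2\sigma/N_i$. So by~\eqref{inside}, the pairs within blocks almost surely contribute their expectation, up to an error
$$
\sum_{j/2\le i\le j}o(N_i)=o(N).
$$

If $n>n'$ lie in different blocks, then $\xi_n-\xi_{n'}$ is an integer linear form in the independent variables. Among the variables $\theta_{i,d_i+1}$, exactly one has coefficient $1$, an earlier one has coefficient $-1$, and the rest have coefficient $0$. Two such forms are therefore proportional only if they are equal, and then they come from the same pair $(n,n')$. Hence these differences are pairwise independent modulo one, and the contribution of pairs from different blocks has variance $O(\sigma N)$.

Let $N$ run through the cubes. Chebyshev's inequality and the Borel--Cantelli lemma now show that almost surely
\begin{equation}\label{model}
P_N(\sigma)=(2\sigma+o(1))N\qquad\text{for all rational }\sigma>0.
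\end{equation}

We return to the points $\alpha a_n$. By~\eqref{approx} we have $\|\alpha a_n-\xi_n\|=o(1/N)$ uniformly for $N'<n\le N$. Let $0<\sigma_1<s<\sigma_2$. For large $N$, the number of pairs $N'<n\ne n'\le N$ with $\|\alpha a_n-\alpha a_{n'}\|\le s/N$ then lies between $P_N(\sigma_1)$ and $P_N(\sigma_2)$. By~\eqref{model} it is $(2s+o(1))N$ along the cubes.

It remains to count the pairs with $\min(n,n')\le N'$. Each $\alpha(a_n-a_{n'})$ is uniform modulo one, so the expected number of these pairs at distance at most $s/N$ is at most $4sN'\ll s\sqrt N$. The sum of $N^{-1/2}$ over the cubes converges. So by Markov's inequality and the Borel--Cantelli lemma, their number is almost surely $o(N)$ along the cubes. By monotonicity this holds for all $s$ simultaneously.

Thus for almost all $\alpha$ we have $R_2(s,\alpha a,r^3)\to2s$ for every $s>0$. If $M=r^3\le N\le M'=(r+1)^3$, then
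$$
MR_2\Big(\frac{sM}{M'},\alpha a,M\Big)\le NR_2(s,\alpha a,N)\le M'R_2\Big(\frac{sM'}{M},\alpha a,M'\Big).
$$
Since $M'/M\to1$ and $R_2$ is monotone in its first argument, we get convergence along all $N$. This proves (iii).

\section{Proof of the lower bound}

We now prove (iv), keeping the notation of Section~\ref{sec:proof}. Put
$$
Q_j=j^{-1/6}N_j,\qquad\delta_j=j^{-2/3}N_j^{-2}.
$$
Let $\mathcal E_j$ be the event that $\|\theta_{j,1}-u/q\|\le\delta_j$ for some reduced fraction $u/q$ with $q\le Q_j$. Fractions of this kind which are distinct modulo one are at distance at least $Q_j^{-2}>2\delta_j$ from each other. Therefore, with $\varphi$ denoting Euler's function,
$$
\mathbb P(\mathcal E_j)=2\delta_j\sum_{q\le Q_j}\varphi(q)\gg\delta_jQ_j^2=\frac1j.
$$
The events $\mathcal E_j$ are independent. By the second Borel--Cantelli lemma, almost surely infinitely many of them occur.

Suppose that $j$ is large and that $\mathcal E_j$ occurs, with the fraction $u/q$. By~\eqref{couple} we have $\|g_{j,1}\alpha-u/q\|\le2\delta_j$. By~\eqref{range}, every $x\in\{0,\dots,L_j-1\}^{d_j}$ satisfies $0\le w_j(x)\le j^{1/2}N_j$. Hence
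$$
\Big\|\alpha\,b(j,x)-\alpha T_j-\frac{u\,w_j(x)}{q}\Big\|\le\frac{2}{j^{1/6}N_j}.
$$
It follows that
$$
\|\alpha\,b(j,x)-\alpha\,b(j,y)\|\le\frac4{j^{1/6}N_j}\qquad\text{whenever }w_j(x)\equiv w_j(y)\pmod q.
$$
By the Cauchy--Schwarz inequality, the number of ordered pairs $x\ne y$ which satisfy this congruence is at least
$$
N_j^2/q-N_j\ge(j^{1/6}-1)N_j.
$$

Let $N$ be the last index of the $j$-th block, and fix $s>0$. For large $j$ we have $N\le3N_j$, $\log N\le j$ and $4j^{-1/6}/N_j\le s/N$. Consequently
$$
R_2(s,\alpha b,N)\ge\frac{j^{1/6}-1}{3}\ge\frac14(\log N)^{1/6}.
$$
This proves (iv) and completes the proof of Theorem~\ref{th}. \qed

\end{document}
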